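\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Construction}[equation]{Construction}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}

\setlist[enumerate]{label=(\roman*)}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Unirational conic bundles with prescribed discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every discriminant double cover of a standard conic bundle over a complex rational surface is also the discriminant cover of a unirational one. In particular, every Prym variety is the intermediate Jacobian of a smooth unirational threefold. We also show that every irreducible family of discriminant covers of smooth plane curves of degree $d\geq 9$ contains a locus of codimension $2d-14$ over which the conic bundles are unirational. All the parametrizations have degree two.
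\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over $\C$. A rationally connected threefold is birational to a Fano threefold, to a del Pezzo fibration over $\P^1$, or to a standard conic bundle over a rational surface. In each class there are families whose general member is not known to be unirational. For such a family one can first ask whether some smooth member is unirational. Massarenti \cite{Mas26} answered this for del Pezzo threefolds of degree one, using the construction of \cite{CLOP26}. Here we consider the same question for conic bundles.

The birational type of a standard conic bundle $X\to S$ over a rational surface is determined by the discriminant curve $\Delta\subset S$ and by a double cover $\widetilde\Delta\to\Delta$. If $S=\P^2$ and $\deg\Delta\leq 8$, then $X$ is unirational \cite{Mel14,KM17}. Unirational examples with discriminant of arbitrarily high degree were given by Massarenti--Mella \cite{MM24}; see also \cite{BCSS85} for examples over Hirzebruch surfaces. On the other hand, Iskovskikh conjectured that $X$ is not unirational when $\Delta\subset\P^2$ is sufficiently general of large degree. Diller--Ji--Riedl \cite{DJR26} proved that there is no rational multisection of degree two when $\Delta$ is very general of degree at least $18$.

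Our first result says that unirationality puts no restriction on the abstract cover $\widetilde\Delta\to\Delta$. The admissible covers of Definition~\ref{def:admissible} are the nodal covers satisfying the conditions that every discriminant cover satisfies. They include all connected \'etale double covers of smooth curves.

\begin{introthm}\label{intro:prym}
Let $\widetilde\Delta\to\Delta$ be an admissible cover. There is a standard conic bundle $X\to S$ over a rational surface, with discriminant cover isomorphic to $\widetilde\Delta\to\Delta$, which admits a dominant rational map $\P^3\dashrightarrow X$ of degree two.

In particular, the Prym variety of any connected \'etale double cover of a smooth projective curve is isomorphic, as a principally polarized abelian variety, to the intermediate Jacobian of a smooth projective unirational threefold.
\end{introthm}

Thus a proof of Iskovskikh's conjecture has to use the embedding of $\Delta$ in the base. No property of the intermediate Jacobian alone can suffice.

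We next fix the base to be the plane. Let $\RR_d$ be the variety of pairs $(\Delta,\eta)$, where $\Delta\subset\P^2$ is a smooth curve of degree $d$ and $\eta\in\Pic(\Delta)$ has order exactly two. It is finite and \'etale over an open subset of $|\OO_{\P^2}(d)|$, so it has dimension $d(d+3)/2$.

\begin{introthm}\label{intro:plane}
Let $d\geq9$. Every irreducible component of $\RR_d$ contains a locally closed subvariety of codimension $2d-14$ with the following property: every standard conic bundle $X\to\P^2$ whose discriminant lies in it admits a dominant rational map $\P^3\dashrightarrow X$ of degree two. At least one component contains such a subvariety of codimension $d-5$.
\end{introthm}

These results fall short of the main open problems. They do not decide unirationality for a general conic bundle of large degree, nor for a general quartic threefold or sextic double solid.

The proofs are elementary and their ingredients are classical. Splitting a quaternion class over $k(t)$ by a change of variable, and in particular splitting a symbol $(t,f)$ by $t=u^2$, is a standard device; compare \cite{Mes94}. The relation between double sections of a conic bundle and curves everywhere tangent to its discriminant is also well known; see \cite{Kol17} and \cite[Section~2]{DJR26}. What we add is the realization of an arbitrary cover in Theorem~\ref{intro:prym}, and the treatment of all components of $\RR_d$, with the codimension count, in Theorem~\ref{intro:plane}.

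\subsection*{Organization of the paper}
Section~\ref{sec:covers} recalls the facts on conic bundles that we use. Section~\ref{sec:prym} proves Theorem~\ref{intro:prym}. Section~\ref{sec:contact} constructs plane curves everywhere tangent to a conic or to a quartic, and Section~\ref{sec:plane} deduces Theorem~\ref{intro:plane}.

\section{Discriminant covers and Brauer classes}\label{sec:covers}

In this section we describe conic bundles by their residues and state the unirationality criterion used in both constructions.

A \emph{standard conic bundle} is a flat morphism $X\to S$ from a smooth projective threefold to a smooth projective surface, whose fibers are plane conics, with $\rho(X/S)=1$. Its generic fiber defines a class $\alpha_X\in\Br(\C(S))[2]$. For every irreducible curve $C\subset S$ there is a residue map
$$
\partial_C:\Br(\C(S))[2]\longrightarrow\C(C)^*/\C(C)^{*2}.
$$
Since $-1$ is a square, the residue of a symbol is
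\begin{equation}\label{eq:residue}
\partial_C(g,h)=\bigl(g^{\ord_C h}\,h^{-\ord_C g}\bigr)\big|_C.
\end{equation}

\begin{Definition}\label{def:admissible}
Let $\Delta$ be a nonempty reduced projective nodal curve, and let $\Delta^\nu=\bigsqcup_i C_i$ be its normalization. An \emph{admissible cover} of $\Delta$ is given by nontrivial classes $a_i\in\C(C_i)^*/\C(C_i)^{*2}$ such that the points of $\Delta^\nu$ where they have odd order are exactly the preimages of the nodes. The curve $\widetilde\Delta$ is obtained from the double covers of the $C_i$ defined by $\sqrt{a_i}$ by identifying the two ramification points over each node.
\end{Definition}

We use the following facts, in which $S$ is a smooth projective rational surface. They are collected in \cite{Pro18}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A class in $\Br(\C(S))[2]$ with trivial residue along every curve of $S$ is zero \cite{AM72}.
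\item\label{F2} The discriminant $\Delta$ of a standard conic bundle $X\to S$ is nodal. The class $\alpha_X$ is ramified exactly along $\Delta$. If $\Delta\neq\varnothing$, its residues form an admissible cover, called the discriminant cover.
\item\label{F3} Every admissible cover of a nodal curve $\Delta\subset S$ is the discriminant cover of a standard conic bundle over $S$ \cite{AM72,Sar82}, \cite[Proposition~3.10]{Pro18}.
\item\label{F4} If $\Delta$ is connected, the intermediate Jacobian of $X$ is isomorphic to the Prym variety of $\widetilde\Delta\to\Delta$ as a principally polarized abelian variety \cite{Bea77,Pro18}.
\end{enumerate}

The next statement is the degree-two case of Enriques' criterion.

\begin{Lemma}\label{lem:enriques}
Let $X\to S$ be a standard conic bundle. Suppose that $\alpha_X$ vanishes in a quadratic extension $L$ of $\C(S)$ which is purely transcendental over $\C$. Then there is a dominant rational map $\P^3\dashrightarrow X$ of degree two.
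\end{Lemma}

\begin{proof}
The generic fiber of $X\to S$ becomes isomorphic to $\P^1_L$ over $L$. Hence $\C(X)\otimes_{\C(S)}L\simeq L(s)$. This field is purely transcendental over $\C$ and has degree two over $\C(X)$.
\end{proof}

\section{Unirational conic bundles with a given cover}\label{sec:prym}

We now prove Theorem~\ref{intro:prym}. We map $\Delta$ to $\P^1\times\P^1$ so that the first coordinate defines the given cover, taking care to preserve the nodes.

\begin{Construction}\label{con:model}
Fix an admissible cover of $\Delta$. Let $q_1,\dots,q_r$ be the nodes, and let $q_j',q_j''\in\Delta^\nu$ be the preimages of $q_j$. By weak approximation on each $C_i$, we can represent the classes $a_i$ by a rational function $a$ on $\Delta^\nu$ with a simple zero at every $q_j'$ and $q_j''$. Its order at every other point is even. Since $a|_{C_i}$ is not a square, it is not constant. Thus $a:\Delta^\nu\to\P^1$ is finite.

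Choose $c\in\C^*$ such that the fiber $a^{-1}(c)$ is reduced. Again by weak approximation, choose a rational function $b$ on $\Delta^\nu$, regular along $a^{-1}(\{0,c\})$, such that:
\begin{enumerate}
\item $b$ is injective on $a^{-1}(c)$;
\item $b(q_j')=b(q_j'')$ for all $j$, and $b$ identifies no other pair of points of $a^{-1}(0)$;
\item $\frac{db}{da}(q_j')\neq\frac{db}{da}(q_j'')$ for all $j$.
\end{enumerate}
Set $\varphi=(a,b):\Delta^\nu\to\P^1_t\times\P^1_s$ and $\Gamma=\varphi_*[\Delta^\nu]$.
\end{Construction}

\begin{Lemma}\label{lem:model}
The curve $\Gamma$ is reduced, $\varphi$ is its normalization, and the points $p_j=\varphi(q_j')=\varphi(q_j'')$ are distinct ordinary nodes of $\Gamma$. Every local intersection number of $\Gamma$ with $\{t=0\}$ or with $\{t=\infty\}$ is even.
\end{Lemma}

\begin{proof}
By (i), the intersection of $\Gamma$ with $\{t=c\}$ is reduced. Every component of $\Gamma$ meets this line, so $\Gamma$ is reduced. This means that the curves $C_i$ map birationally onto distinct curves. By (ii), the points $p_j$ are distinct and $\Gamma$ has exactly two branches at $p_j$. Both are smooth, since $a$ is a local parameter on them, and they are transverse by (iii).

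The intersection number of $\Gamma$ with $\{t=0\}$ at a point $p$ is $\sum_{\varphi(x)=p}\ord_x a$. It equals $2$ if $p=p_j$, and it is a sum of even numbers otherwise. The assertion for $\{t=\infty\}$ holds because every pole of $a$ has even order.
\end{proof}

No component of $\Gamma$ lies in $\{t=0\}$, $\{t=\infty\}$ or $\{s=\infty\}$. Let $f\in\C[t,s]$ be a reduced equation of $\Gamma\cap\mathbb A^2$.

\begin{Proposition}\label{prop:symbol}
On $\P^1\times\P^1$, the symbol $(t,f)$ is ramified exactly along $\Gamma$, and its residue along $\varphi(C_i)$ is $a_i$.
\end{Proposition}

\begin{proof}
By \eqref{eq:residue}, the residue along $\varphi(C_i)$ is the restriction of $t$, which represents $a_i$. The only other curves where $t$ or $f$ has a zero or a pole are the three lines above.

Along $\{t=0\}$ the residue is the class of $f(0,s)$. Along $\{t=\infty\}$ it is the class of the leading coefficient of $f$ with respect to $t$. By Lemma~\ref{lem:model}, all roots of these two nonzero polynomials in $s$ have even multiplicity. Hence both are squares.

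Along $\{s=\infty\}$ the residue is the class of $t^{\deg_s f}$. Since $\deg_s f=\Gamma\cdot\{t=0\}$ is even, this residue is trivial too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:prym}]
Let $S\to\P^1\times\P^1$ be a sequence of blow-ups which resolves the singularities of $\Gamma$ other than $p_1,\dots,p_r$ and is an isomorphism over these points. By Lemma~\ref{lem:model}, the strict transform of $\Gamma$ is the nodal curve obtained from $\Delta^\nu$ by identifying $q_j'$ with $q_j''$ for every $j$. It is therefore isomorphic to $\Delta$. By \ref{F3}, there is a standard conic bundle $X\to S$ with this discriminant curve and with the given cover.

By \ref{F2} and Proposition~\ref{prop:symbol}, the classes $\alpha_X$ and $(t,f)$ have the same residue along every curve of $\P^1\times\P^1$. Hence $\alpha_X=(t,f)$ by \ref{F1}. In other words, $X$ is birational to the affine threefold
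$$
x^2-ty^2=f(t,s).
$$
The class $\alpha_X$ vanishes in $\C(\sqrt t,s)$, so Lemma~\ref{lem:enriques} gives the required parametrization. The last assertion follows from \ref{F4}.
\end{proof}

\section{Contact curves of conics and quartics}\label{sec:contact}

In this section we produce smooth plane discriminants whose Brauer class is split by a rational double plane. We also compute the sections of the twists of the corresponding point of order two.

\begin{Construction}\label{con:contact}
Let $e\in\{1,2\}$ and $d>4e$. Let $B=\{F=0\}\subset\P^2$ be a smooth curve of degree $2e$, and let $M$ be a line bundle on $B$ with $M^{2}\simeq\OO_B(d)$. Then $M$ has degree $de$ and is very ample. Choose $m\in H^0(B,M)$ with reduced zero divisor $D$. Since plane curves are projectively normal, there is a form $f$ of degree $d$ with $f|_B=m^2$.

The form $f$ may be replaced by $f+FR$, where $R$ is any form of degree $d-2e$. For general $R$, the curve $\{f+FR=0\}$ is smooth outside $D$ by Bertini's theorem. It is also smooth at each $p\in D$, because its differential there is $df+R(p)\,dF$ and $dF\neq0$.

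Let $\Delta=\{f=0\}$ be any smooth curve with $f|_B=m^2$. It meets $B$ with multiplicity two at each point of $D$ and nowhere else. Hence $F$ cuts the divisor $2D$ on $\Delta$. Set $\eta=\OO_\Delta(D)\otimes\OO_\Delta(-e)$, so that $\eta^2\simeq\OO_\Delta$.
\end{Construction}

\begin{Proposition}\label{prop:contact}
The pair $(\Delta,\eta)$ belongs to $\RR_d$. Every standard conic bundle $X\to\P^2$ with discriminant $(\Delta,\eta)$ admits a dominant rational map $\P^3\dashrightarrow X$ of degree two.
\end{Proposition}

\begin{proof}
If $\eta$ were trivial, a form $Q$ of degree $e$ would cut $D$ on $\Delta$. After rescaling, $F-Q^2$ would vanish on $\Delta$. Since $2e<d$, this would give $F=Q^2$, contradicting the smoothness of $B$. Thus $\eta$ has order two.

Let $\ell$ be a nonzero linear form and set $g=F/\ell^{2e}$. On $\Delta$ we have $\operatorname{div}(g)=2(D-e\operatorname{div}(\ell))$, so the cover defined by $\eta$ has function field $\C(\Delta)(\sqrt g)$. Hence $\partial_\Delta(\alpha_X)=g|_\Delta$.

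Let $Y\to\P^2$ be the double cover branched along $B$. It is a smooth quadric if $e=1$ and a smooth del Pezzo surface of degree two if $e=2$. In both cases $Y$ is rational.

Let $C\subset Y$ be an irreducible curve. Its image in $\P^2$ is a curve, since the cover is finite. If this image is not $\Delta$, the pull-back of $\alpha_X$ is unramified along $C$. If the image is $\Delta$, the residue of the pull-back is the class of $g|_C$. This class is trivial, because $g$ is a unit at the generic point of $C$ and a square in $\C(Y)$. By \ref{F1}, the class $\alpha_X$ vanishes in $\C(Y)$, and Lemma~\ref{lem:enriques} applies.
\end{proof}

\begin{Lemma}\label{lem:sections}
For every integer $k<d$ one has
\begin{equation}\label{eq:sections}
h^0(\Delta,\eta(k-e))=h^0(\P^2,\mathcal I_D(k))
=h^0(\P^2,\OO(k-2e))+h^0(B,M^{-1}(k)).
\end{equation}
In particular, $(\Delta,\eta)$ determines $D$ and $B$.
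\end{Lemma}

\begin{proof}
Since $\eta\simeq\eta^{-1}$, we have $\OO_\Delta(-D)\simeq\eta(-e)$. The inclusions of $D$ in $\Delta$ and in $B$ give exact sequences
$$
0\to\OO_{\P^2}(k-d)\to\mathcal I_D(k)\to\eta(k-e)\to0,
$$
$$
0\to\OO_{\P^2}(k-2e)\to\mathcal I_D(k)\to M^{-1}(k)\to0.
$$
Line bundles on $\P^2$ have no first cohomology, so \eqref{eq:sections} follows.

Take $k=2e$. The bundle $M^{-1}(2e)$ has degree $e(4e-d)<0$. Hence
$$
h^0(\Delta,\eta(e))=h^0(\P^2,\mathcal I_D(2e))=1.
$$
Thus $D$ is the only member of $|\eta(e)|$, and $B$ is the only curve of degree $2e$ through $D$.
\end{proof}

\section{Conic bundles over the plane}\label{sec:plane}

We conclude by counting the pairs given by Construction~\ref{con:contact} and locating them in the components of $\RR_d$.

We use Beauville's description of the monodromy of smooth plane curves of degree $d$ \cite{Bea86}. For $d$ even it is the full integral symplectic group. For $d$ odd it is the subgroup preserving the quadratic form modulo two attached to the theta characteristic $\OO_\Delta((d-3)/2)$. By Witt's theorem, $\RR_d$ is therefore irreducible for $d$ even. For $d\geq5$ odd it has two irreducible components, distinguished by the parity of $h^0(\Delta,\eta((d-3)/2))$.

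\begin{Lemma}\label{lem:dimension}
Fix $e\in\{1,2\}$ and $d>4e$, and let $(B,M)$ vary in one irreducible component of the variety of pairs with $M^2\simeq\OO_B(d)$. The pairs $(\Delta,\eta)$ of Construction~\ref{con:contact} form an irreducible constructible subset of $\RR_d$. Its codimension is $d-5$ if $e=1$, and $2d-14$ if $e=2$.
\end{Lemma}

\begin{proof}
The pairs $(B,M)$ form a finite \'etale cover of the space of smooth curves of degree $2e$. For fixed $(B,M)$, the divisor $D$ varies in a dense open subset of $|M|$. For fixed $D$, the curve $\Delta$ varies in a dense open subset of an affine space of dimension $h^0(\P^2,\OO(d-2e))$. Thus the triples $(B,D,\Delta)$ form an irreducible variety. By Lemma~\ref{lem:sections}, it maps injectively to $\RR_d$.

If $e=1$, its dimension is $5+d+\binom d2$, while $\dim\RR_d=2d+\binom d2$.

If $e=2$, then $B$ has genus three and $\dim|M|=2d-3$. The dimension is $14+(2d-3)+\binom{d-2}2$, while $\dim\RR_d=4d-3+\binom{d-2}2$.
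\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:plane}]
Each constructible set in Lemma~\ref{lem:dimension} contains a locally closed subvariety of the same dimension. By Proposition~\ref{prop:contact}, all the corresponding conic bundles have a parametrization of degree two. The case $e=1$ gives the last assertion of the theorem.

It remains to show that the construction with $e=2$ reaches every component of $\RR_d$. This is clear if $d$ is even. Suppose that $d$ is odd. Let $\theta$ be a theta characteristic on the quartic $B$, so that $\theta^2\simeq\OO_B(1)$. Take
$$
M=\theta\bigl(\tfrac{d-1}2\bigr),\qquad k=\tfrac{d+1}2.
$$
Then $M^2\simeq\OO_B(d)$ and $M^{-1}(k)\simeq\theta$. Hence \eqref{eq:sections} becomes
$$
h^0\Bigl(\Delta,\eta\bigl(\tfrac{d-3}2\bigr)\Bigr)=\binom{k-2}2+h^0(B,\theta).
$$
A smooth plane quartic has both even and odd theta characteristics. Therefore the left-hand side takes both parities, and both components of $\RR_d$ are reached.
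\end{proof}

\begin{Remark}
Let $d\geq18$ and let $(\Delta,\eta)\in\RR_d$ be very general. By \cite{DJR26}, a standard conic bundle over $\P^2$ with this discriminant has no rational multisection of degree two. The proof of Theorem~\ref{intro:prym} gives a standard conic bundle over another rational surface which has the same discriminant cover and does have such a multisection. Thus the existence of a rational double section depends on the embedding of the discriminant, and is not determined by the cover or by the intermediate Jacobian.
\end{Remark}

\end{document}
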